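\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand\R{{\mathbf{R}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\PP{{\mathcal{P}}}

\begin{document}

\title[Tao's lonely runner bound]{A short proof of Tao's bound for the lonely runner problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{lonely runner conjecture} predicts that the gap of loneliness $\delta_n$ for $n$ non-zero speeds equals $\frac{1}{n+1}$. The union bound gives $\delta_n \geq \frac{1}{2n}$, and Tao improved this to $\frac{1}{2n} + \frac{c \log n}{n^2 (\log\log n)^2}$ for large $n$. We give a short proof of his theorem, and obtain the stronger bound $\frac{1}{2n} + \frac{\log^K n}{n^2}$ for every fixed $K$. The proof is an elementary counting argument, followed by one application of the prime number theorem with its classical error term. It needs no Fourier analysis of Bohr sets, no additive combinatorics and no sieve.
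\end{abstract}

\maketitle

\section{Introduction}

The \emph{lonely runner conjecture}, which goes back to Wills \cite{wills} and Cusick \cite{cusick}, concerns $n+1$ runners who set off together on a circular track of unit length, each at a different constant speed. It predicts that every one of them is at some moment at distance at least $\frac{1}{n+1}$ from all the rest. The survey \cite{survey} describes its history and its many reformulations.

After a standard reduction (see \cite[\S 4]{bhk}), the runner under consideration is stationary and the other speeds are integers. Write $\|x\|$ for the distance from $x$ to the nearest integer, and put
$$ \delta(v_1,\dots,v_n) \coloneqq \max_{t \in \R/\Z}\ \min_{1 \leq i \leq n} \|t v_i\|. $$
The \emph{gap of loneliness} $\delta_n$ is the infimum of this quantity over all distinct non-zero integers $v_1,\dots,v_n$. The speeds $1,\dots,n$ show that $\delta_n \leq \frac{1}{n+1}$.

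\begin{conjecture}[Lonely runner conjecture]
The equality $\delta_n = \frac{1}{n+1}$ holds for all $n \geq 1$.
\end{conjecture}

This is a covering problem. The inequality $\delta(v_1,\dots,v_n) \leq \delta$ says that the \emph{Bohr sets}
$$ B(v_i;\delta) \coloneqq \{ t \in \R/\Z : \|t v_i\| \leq \delta \} $$
cover the circle. For $\delta \leq 1/2$ each of them has measure $2\delta$, so the union bound gives $\delta_n \geq \frac{1}{2n}$. Chen \cite{chen}, Chen and Cusick \cite{cc}, and Perarnau and Serra \cite{ps} gained terms of order $n^{-2}$ over this. Tao \cite[Theorem 1.2]{tao} was the first to gain more, by proving that
\begin{equation}\label{tao-bound}
\delta_n \geq \frac{1}{2n} + \frac{c \log n}{n^2 (\log\log n)^2}
\end{equation}
for an absolute constant $c>0$ and all sufficiently large $n$. His proof estimates triple intersections of Bohr sets by Fourier analysis, uses a case analysis of generalised arithmetic progressions to place many speeds in a short progression, and ends with a sieve.

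Stronger bounds have since been found. Bedert \cite{bedert} obtained a gain of $n^{-5/3-o(1)}$, using Riesz products and the Bonami--Rudin estimates when the speeds have large additive dimension, and a dense model when they do not. A refinement of the Riesz product step by Bedert and Hu improves the exponent $5/3$ to $13/8$; see \cite[\S 1.1]{hu}. Most recently, Beker \cite[\S 7]{beker} reports that Hu and Jing have proved a bound of the form $\frac{1+c}{2n}$.\footnote{We know the work of Hu and Jing only through this report, so our comparisons of methods do not extend to it.}

Our aim is a simple proof of \eqref{tao-bound} rather than a new record. The case $K=1$ of the following theorem already contains \eqref{tao-bound}.

\begin{theorem}\label{main1}
Let $K \geq 1$ be fixed. Then for all sufficiently large $n$,
$$ \delta_n \geq \frac{1}{2n} + \frac{\log^K n}{n^2}. $$
\end{theorem}

We prove this in Section \ref{first-sec}. Here is the idea. Suppose that $N+A$ Bohr sets of radius $\frac{1}{2N}$ cover the circle, with $A$ small. Let $p$ be a prime a little below $2lN$ for some small integer $l$, and consider the $p$ equally spaced times $(u+j)/p$. A runner whose speed is prime to $p$ covers at most $2l$ of these times, so the runners have barely enough capacity to cover them all. A runner who is near the origin at time $u$ covers at most $2l-1$. Hence few runners can be near the origin at time $u$. On the other hand, a second moment computation gives a set of times $u$, of measure $\gg N^{-2}$, at which about $N/A$ or more runners are near the origin. The only escape is for a speed divisible by $p$ to cover all $p$ times at once. The Chinese remainder theorem shows that, for a suitable $u$, this happens for only $O(N \log N)$ of the primes in question, and there are more such primes than that.

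Several ingredients are borrowed. The second moment computation, and the observation that an economical covering must have points of high multiplicity, come from \cite{ps} and \cite[\S 3]{tao}. Testing a covering at times with a prime denominator is also a familiar device: compare \cite{cc}, the prime filtering lemma of Barajas and Serra \cite{bs}, and the treatment of speeds of bounded size in \cite{bedert}. What we add is the use of a point of high multiplicity as the base point $u$ for this test. This removes the need to determine any additive structure in the speeds.

A stronger theorem on primes gives a power saving with no other change to the argument, as we check in Section \ref{second-sec}. The exponent is weaker than Bedert's.

\begin{theorem}\label{main2}
For all sufficiently large $n$, we have $\delta_n \geq \frac{1}{2n} + n^{-7/4}$.
\end{theorem}

\section{Notation and preliminaries}

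We write $X \ll Y$, $Y \gg X$ or $X = O(Y)$ when $|X| \leq CY$ for a constant $C$ that depends at most on $K$, and $X \asymp Y$ when $X \ll Y \ll X$. The symbol $o(\cdot)$ refers to the limit $n \to \infty$. Lebesgue measure on $\R/\Z$ is denoted by $m$, and the cardinality of a finite set $S$ by $\# S$. We identify $\R/\Z$ with $[0,1)$ when convenient.

We need one standard fact about Bohr sets (cf.\ \cite[Lemma 4.20]{tv}).

\begin{lemma}[Two Bohr sets overlap]\label{overlap}
Let $N$ be a positive integer and $\delta = \frac{1}{2N}$. Then $m(B(v;\delta) \cap B(w;\delta)) \geq \delta^2$ for all integers $v,w$.
\end{lemma}

\begin{proof}
Divide the circle into $2N$ arcs of length $\delta$. By the pigeonhole principle there are arcs $I,J$ among these such that $S \coloneqq \{t : tv \in I,\ tw \in J\}$ has measure at least $\delta^2$. For any $t_0 \in S$, the translate $S-t_0$ lies in both Bohr sets.
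\end{proof}

The only result we quote in proving Theorem \ref{main1} is the prime number theorem in the form
\begin{equation}\label{pnt}
\pi(x) = \int_2^x \frac{dy}{\log y} + O\left(x e^{-c_0\sqrt{\log x}}\right) \qquad (x \geq 2),
\end{equation}
where $c_0>0$ is absolute; see \cite[Theorem 6.9]{mv}.

\section{Proof of first theorem}\label{first-sec}

Let $N \geq 11$ and $A \geq 1$ be integers, and set
$$ n \coloneqq N+A, \qquad \delta \coloneqq \frac{1}{2N}, \qquad M \coloneqq \frac{N}{10A}. $$
Let $\PP$ be the finite set of primes of the form
\begin{equation}\label{p-def}
p = 2lN - h, \quad \text{with integers } l \geq 1,\ h \geq 2 \text{ such that } 2lA + h \leq M.
\end{equation}
The theorem will follow from the next proposition by counting these primes.

\begin{proposition}\label{key}
If $\delta_n < \frac{1}{2N}$, then $\# \PP \leq 7 n \log n$.
\end{proposition}

Assume that $\delta_n < \frac{1}{2N}$. Since $B(-v;\delta) = B(v;\delta)$, there is a set $V$ of at most $n$ positive integers such that the Bohr sets $B(v;\delta)$, $v \in V$, cover the circle. Among all such sets, we choose $V$ so that \emph{the sum of its elements is least}. The multiplicity function
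$$ F(u) \coloneqq \#\{ v \in V : \|uv\| \leq \delta \} $$
satisfies $1 \leq F \leq n$ and has integral $\#V/N$. Thus $\# V \geq N$, and
\begin{equation}\label{first-moment}
\int_{\R/\Z} (F-1)\, dm \leq \frac{A}{N}.
\end{equation}

We first find many times of high multiplicity.

\begin{lemma}\label{crowded}
The set $\{u : F(u) > M\}$ has measure at least $\frac{1}{10n^2}$.
\end{lemma}

\begin{proof}
Summing Lemma \ref{overlap} over ordered pairs of distinct elements of $V$ gives
$$ \int_{\R/\Z} F(F-1)\, dm \geq N(N-1)\delta^2 \geq \frac15. $$
By \eqref{first-moment}, the region where $F \leq M$ contributes at most $MA/N = \frac{1}{10}$. The remaining region therefore contributes at least $\frac{1}{10}$, and the integrand never exceeds $n^2$.
\end{proof}

Next comes the main counting step. Write $V_p$ for the set of multiples of $p$ in $V$.

\begin{lemma}\label{shift}
Let $p \in \PP$.
\begin{itemize}
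\item[(i)] We have $\# V_p \leq M$.
\item[(ii)] If $F(u) > M$, then $\|uv/p\| \leq \delta$ for some $v \in V_p$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u \in [0,1)$ be any time such that
\begin{equation}\label{avoid}
\|uv/p\| > \delta \quad \text{for all } v \in V_p.
\end{equation}
There is at least one such time, since otherwise $\{v/p : v \in V_p\}$ would give a covering with a smaller sum than $V$. Both claims will therefore follow if we show that $\# V_p \leq M$ and $F(u) \leq M$.

Write $p = 2lN-h$ as in \eqref{p-def}, so that $p\delta = l - h\delta < l-\delta$. We count how many of the $p$ times
$$ t_j \coloneqq \frac{u+j}{p}, \qquad j = 0,\dots,p-1, $$
lie in a given Bohr set $B(v;\delta)$ with $v \in V$. If $p$ divides $v$, then $\|t_j v\| = \|uv/p\| > \delta$, so none of them does. Otherwise $jv$ runs over all residues modulo $p$, and the count equals the number of points of $uv+\Z$ in the interval $[-p\delta,p\delta]$. This interval has length less than $2l$, so the count is at most $2l$. If moreover $\|uv\| \leq \delta$, then each of these points lies within $\delta$ of an integer of absolute value less than $l$, so the count is at most $2l-1$.

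Every $t_j$ is covered by some Bohr set. Hence
$$ p \leq 2ln - \#\{ v \in V : p \mid v \ \text{ or } \ \|uv\| \leq \delta \}. $$
It follows that $\# V_p$ and $F(u)$ are both at most $2ln - p = 2lA + h \leq M$.
\end{proof}

Finally, we show that one speed can rarely satisfy the conclusion of (ii) for many primes at once. For $v \in V$, let $\omega(v)$ be the number of primes in $\PP$ dividing $v$, and put
$$ X_v(u) \coloneqq \#\{ p \in \PP : p \mid v \ \text{ and } \ \|uv/p\| \leq \delta \}. $$

\begin{lemma}\label{crt}
For each $v \in V$, the inequality
\begin{equation}\label{few}
X_v(u) \leq \frac{4\omega(v)}{N} + 4 \log n
\end{equation}
holds for all $u$ outside a set of measure at most $n^{-4}$.
\end{lemma}

\begin{proof}
Draw $u$ uniformly from $[0,1)$, so that $\lfloor uv \rfloor$ is uniform on $\{0,\dots,v-1\}$. By the Chinese remainder theorem, its residues modulo the primes dividing $v$ are independent and uniform. Let $p = 2lN-h \in \PP$ divide $v$. If $\|uv/p\| \leq \delta$, then $uv$ is at distance less than $l$ from a multiple of $p$, so $\lfloor uv \rfloor$ is congruent to one of $-l,\dots,l-1$ modulo $p$. As $p \geq lN$, the latter event has probability at most $2l/p \leq 2/N$. Thus $X_v$ is bounded by a sum of $\omega(v)$ independent indicator variables, each of mean at most $2/N$, and so
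$$ \int_0^1 e^{X_v(u)}\, du \leq \left(1 + \frac{2(e-1)}{N}\right)^{\omega(v)} \leq e^{4\omega(v)/N}. $$
Markov's inequality now gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Since $n \cdot n^{-4} < \frac{1}{10n^2}$, Lemmas \ref{crowded} and \ref{crt} provide a time $u$ with $F(u) > M$ at which \eqref{few} holds for every $v \in V$. By Lemma \ref{shift}(ii), each prime in $\PP$ is counted by some $X_v(u)$. Using $\sum_{v \in V} \omega(v) = \sum_{p \in \PP} \# V_p$, and then Lemma \ref{shift}(i) with $M \leq N/10$, we obtain
$$ \#\PP \leq \sum_{v \in V} X_v(u) \leq \frac{4}{N} \sum_{p \in \PP} \# V_p + 4n\log n \leq \frac25\, \#\PP + 4n \log n. $$
Rearranging gives the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $n$ be large, and take $A \coloneqq \lceil 2\log^K n \rceil$ and $N \coloneqq n-A$, so that $M \asymp n/\log^K n$. Put $L \coloneqq \lceil A \log^3 n \rceil$. Then $2LA \leq M/2$, so $\PP$ contains every prime in the disjoint intervals
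\begin{equation}\label{intervals}
(2lN - M/2,\ 2lN-2], \qquad l = 1,\dots,L.
\end{equation}
The endpoints of these intervals lie between $n$ and $O(n \log^{K+3} n)$, and in this range the error term in \eqref{pnt} is $o(M/\log n)$. Each interval therefore contains $\gg M/\log n$ primes, whence
\begin{equation}\label{many}
\#\PP \gg \frac{LM}{\log n} \gg n \log^2 n.
\end{equation}
For large $n$ this exceeds $7n\log n$. By Proposition \ref{key},
$$ \delta_n \geq \frac{1}{2(n-A)} \geq \frac{1}{2n} + \frac{A}{2n^2} \geq \frac{1}{2n} + \frac{\log^K n}{n^2}. \qedhere $$
\end{proof}

\section{Proof of second theorem}\label{second-sec}

In place of \eqref{pnt} we use Huxley's theorem \cite{huxley}: for each fixed $\theta > 7/12$, one has $\pi(x+y) - \pi(x) \sim y/\log x$ as $x \to \infty$, uniformly for $x^\theta \leq y \leq x$.

Take $A \coloneqq \lceil 2n^{1/4} \rceil$, and define $N$, $M$ and $L$ in terms of $A$ as before. Now $M \asymp n^{3/4}$ and $LA \ll n^{1/2} \log^3 n$, so again $2LA \leq M/2$ for large $n$. The intervals \eqref{intervals} have length $\asymp n^{3/4}$, and their endpoints lie between $n$ and $n^{5/4+o(1)}$. Since $\frac{3/4}{5/4} = \frac35 > \frac{7}{12}$, each of them contains $\gg M/\log n$ primes. Thus \eqref{many} still holds, and Proposition \ref{key} gives
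$$ \delta_n \geq \frac{1}{2n} + \frac{A}{2n^2} \geq \frac{1}{2n} + n^{-7/4}. $$
This proves Theorem \ref{main2}.

\end{document}
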